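\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{question}[thm]{Question}

\newcommand{\K}{{\mathbb K}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\m}{{\mathfrak m}}
\newcommand{\fa}{{\mathfrak a}}
\newcommand{\fb}{{\mathfrak b}}
\newcommand{\fq}{{\mathfrak q}}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\up}{up}

\title[Perfection and Radicality]{Perfection and Radicality for Completely Independent Subcollections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
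A simplicial complex $\Delta$ on $n$ discrete random variables determines an ideal $I_\Delta$, which expresses that the variables in each face are completely independent. Kirkup found set-theoretic generators for its main component $P_\Delta$. For at most three facets he proved that $P_\Delta$ is perfect and $I_\Delta$ is radical, and he made a conjecture about each property in general. We settle both conjectures.

His generators always generate $P_\Delta$, and $P_\Delta$ is perfect when $n\le5$. For every $n\ge6$, however, its coordinate ring can have depth one. We determine exactly when $P_\Delta$ is perfect for complexes with at most five facets. For every $\Delta$ we compute the radical of $I_\Delta$ and prove the conjectured criterion for radicality. The criterion holds exactly when the Alexander dual of the Stanley--Reisner ideal of $\Delta$ is of linear type.
\end{abstract}

\maketitle

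\section{Introduction}

\subsection{A Short Version of the Main Result}
Suppose that $X_1,\dotsc,X_n$ are random variables and that $X_i$ takes $a_i\ge2$ values. Their joint distribution is a table $A$ of \emph{format} $a_1\times\dotsb\times a_n$. For $F\subset[n]=\{1,\dotsc,n\}$, summing out the indices outside $F$ gives the margin $A_F$. Fix a simplicial complex $\Delta$ with vertex set $[n]$. The distribution is \emph{$\Delta$-independent} if $A_F$ has rank one for every $F\in\Delta$.

Kirkup \cite{Kir} showed that such a distribution has the same $\Delta$-margins as a product distribution. The model is therefore governed by the ring $R_\Delta$ generated by the entries of the $\Delta$-margins of the generic rank one table. This is a domain of dimension
$$d=1-n+\sum a_i.$$
Kirkup conjectured that it is always Cohen--Macaulay. We find the exact range of $n$ for which this is true.

\begin{thm}\label{short}
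Fix any field $\K$ and any format. If $n\le5$, then $R_\Delta$ is Cohen--Macaulay for every $\Delta$. If $n\ge6$, then there is a $\Delta$ for which $R_\Delta$ has depth one.
\end{thm}

\subsection{The Algebraic Statements}
The $2\times2$ minors of the $\Delta$-margins generate an ideal $I_\Delta$. Its main component is the prime $P_\Delta$ which defines $R_\Delta$. Kirkup compares these with a linear ideal $K_\Delta$, a toric ideal $Q_\Delta$, and a quadratic ideal $J_\Delta\subset Q_\Delta$, all recalled in Section~\ref{defsec}. His main theorems \cite[Theorems 7 and 23]{Kir} say that $P_\Delta=\rad(K_\Delta+Q_\Delta)$, and that $P_\Delta$ is perfect if $\Delta$ has at most three facets. In that case he also proves that $K_\Delta+Q_\Delta$ and $I_\Delta$ are radical. His Conjecture~28 is that $P_\Delta$ always equals $K_\Delta+Q_\Delta$ and is perfect. His Conjecture~29 is that $I_\Delta$ is radical exactly when $Q_\Delta=J_\Delta$.

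The closest later work is that of Boege, Petrovi\'c and Sturmfels \cite{BPS}. Extending Sullivant \cite[\S4.3.2]{Sul}, they showed that $P_\Delta$ is toric in suitable coordinates. They noted that $R_\Delta$ need not be normal (see also \cite{MOS,HMQ}), but knew no imperfect example and left the perfection conjecture open. The first assertion of the next theorem follows quickly from their coordinates. The work lies in the numbered assertions.

The \emph{Pasch complex} $\Pi$ has facets $123,145,246,356$.

\begin{thm}\label{perfmain}
For every $\Delta$ we have $P_\Delta=K_\Delta+Q_\Delta$. Moreover:
\begin{enumerate}
\item If $\Delta$ has at most four facets, then $P_\Delta$ is perfect if and only if no induced subcomplex of $\Delta$ is isomorphic to $\Pi$.
\item If $\Delta$ has at most five facets, then $P_\Delta$ is perfect if and only if $R_\Delta$ is normal, a condition independent of the field and the format. This equivalence fails for six facets.
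\item For every $\Delta$, perfection is preserved when the $a_i$ increase. For each $r\ge1$ there is a graph for which, in format $a_1\times2\times\dotsb\times2$, the ideal $P_\Delta$ is perfect exactly when $a_1\ge r$.
\item For every finitely generated monoid $L\subset\N^r$, some localization of some $R_\Delta$ is a Laurent polynomial ring over $\K[L]$.
\end{enumerate}
\end{thm}

The second conjecture turns out to be true. Let
$$B_\Delta=\Big\langle\prod_{i\notin F}y_i\;\Big|\;F\in\Delta\Big\rangle\subset\K[y_1,\dotsc,y_n]$$
be the Alexander dual of the Stanley--Reisner ideal. An ideal is of \emph{linear type} if the map from its symmetric algebra onto its Rees algebra is injective.

\begin{thm}\label{radmain}
For every complex, field and format, the following are equivalent:
\begin{enumerate}
\item $I_\Delta$ is radical;
\item $Q_\Delta=J_\Delta$ in the ring of $\Delta$-marginal tables;
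\item $B_\Delta$ is of linear type.
\end{enumerate}
\end{thm}

\subsection{Overview}
Section~\ref{defsec} changes variables and describes our ideals by moves on arrays. Section~\ref{perfsec} proves Theorem~\ref{short} and parts (1) and (2) of Theorem~\ref{perfmain}. Its main tool is a rounding argument. Section~\ref{beyondsec} proves parts (3) and (4). Section~\ref{radsec}, which depends only on Section~\ref{defsec}, computes $\rad I_\Delta$ and proves Theorem~\ref{radmain}. The key step there is the identity $(I_\Delta:x_{+,\dotsc,+})=J_\Delta$. Section~\ref{finalsec} contains one more example and two questions.

\section{A Change of Variables}\label{defsec}

\subsection{The Ideals}
We use the definitions of \cite{Kir}. Let $A=(x_{i_1,\dotsc,i_n})$ be the generic table, and let an index $+$ denote summation. The polynomial ring $S_\Delta$ has a variable $X_{i_1,\dotsc,i_n}$ for each entry of each $A_F$ with $F\in\Delta$, written with $\bullet$ in the positions outside $F$. There are three maps on $S_\Delta$. The map $\tau$ sends each variable to the corresponding entry. The map $\eta$ sends it to $\prod_jy_{j,i_j}$, where the $y_{j,\bullet}$ are independent variables. The map $\sigma$ is $\eta$ followed by $y_{j,\bullet}\mapsto\sum_sy_{j,s}$. Put
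$$K_\Delta=\ker\tau,\qquad Q_\Delta=\ker\eta,\qquad P_\Delta=\ker\sigma.$$
Since $\sigma$ factors through both $\tau$ and $\eta$, we have $K_\Delta+Q_\Delta\subset P_\Delta$.

Take an entry of $A_F$, an entry of $A_G$ and an $i\in F\cap G$, where $F,G\in\Delta$. Form the product of the two entries, and subtract the product obtained by exchanging their $i$th indices. These binomials generate $J_\Delta$, and those with $F=G$ generate $I_\Delta$. Allowing several indices to be exchanged at once gives the same ideals.

The ring of $\Delta$-marginal tables is $T_\Delta=S_\Delta/K_\Delta$. The coordinate ring of all tables is a polynomial ring over $T_\Delta$, so radicality and perfection may be tested in $T_\Delta$. In particular, $P_\Delta$ is perfect exactly when $R_\Delta=S_\Delta/P_\Delta$ is Cohen--Macaulay. Except in Proposition~\ref{equal}, we identify ideals with their images in $T_\Delta$. This is the sense in which $I_\Delta\subset J_\Delta$, and in which $J_\Delta=Q_\Delta$ in the running example of \cite{Kir}.

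\subsection{M\"obius Coordinates}
The following coordinates are those of \cite{DR,Sul,BPS}. Write $0$ for the index $+$. A \emph{row} is a vector $u$ with $0\le u_i<a_i$ whose support is a face of $\Delta$. Let $q_u\in T_\Delta$ be the marginal entry with indices $u$. Thus $q_0=x_{+,\dotsc,+}$.

Replacing the last basis vector of $\K^{a_i}$ by the sum of all basis vectors gives another basis. Taking tensor products shows that the $q_u$ form a basis of the linear forms of $T_\Delta$. Furthermore $\sigma(q_u)=\prod_iy_{i,u_i}$, where $y_{i,0}=\sum_sy_{i,s}$, and the $y_{i,s}$ with $0\le s<a_i$ are algebraically independent.

\begin{proposition}\label{equal}
In $S_\Delta$ we have $P_\Delta=K_\Delta+Q_\Delta$.
\end{proposition}
\begin{proof}
Let $S'$ be generated by the variables $X_{i_1,\dotsc,i_n}$ with $i_j\ne a_j$ for all $j$. These map to the $q_u$, so $S_\Delta=S'\oplus K_\Delta$. On $S'$, the maps $\eta$ and $\sigma$ differ only by renaming $y_{j,\bullet}$ as $y_{j,0}$. Hence
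$P_\Delta=K_\Delta+(P_\Delta\cap S')\subset K_\Delta+Q_\Delta$.
\end{proof}

\subsection{Monomials as Arrays}
We regard a monomial of degree $k$ in the $q_u$ as a $k\times n$ array with unordered rows. Its \emph{content} records the multiset of entries in each column. So $P_\Delta$ is spanned by the differences of monomials with equal content.

Call two faces \emph{compatible} if their union is a face, and two rows compatible if their supports are. A \emph{$J$-move} exchanges two entries in one column, provided that all supports remain faces. An \emph{$I$-move} is such an exchange between compatible rows. We write $\sim_J$ and $\sim_I$ for the equivalence relations they generate.

For fixed $F,G,i$, the generators of $J_\Delta$ are the values on basis vectors of an expression which is multilinear in all the indices. Their span is therefore unchanged when we pass to the new bases. It follows that $J_\Delta$ and $I_\Delta$ are generated by the quadratic binomials of $J$-moves and $I$-moves respectively. Hence the $\sim_J$-classes form a basis of $T_\Delta/J_\Delta$, and the $\sim_I$-classes form a basis of $T_\Delta/I_\Delta$.

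In the \emph{binary} format, where all $a_i=2$, we identify a row with its support and write $q_F$. The \emph{shadow} $\bar f$ of a monomial $f$ is the binary monomial obtained by replacing each nonzero entry by $1$.

\begin{lemma}\label{shadow}
If $f\sim_Ig$, then $\bar f\sim_I\bar g$. Also, $f\sim_Jg$ if and only if $f,g$ have the same content and $\bar f\sim_J\bar g$. In particular, whether $J_\Delta=P_\Delta$ does not depend on the format.
\end{lemma}
\begin{proof}
The shadow of a move is a move of the same kind, and every move on $\bar f$ lifts to $f$. Two monomials with equal content and equal shadow differ by permuting the nonzero entries within columns, which can be done by $J$-moves.
\end{proof}

\section{The Perfection of $P_\Delta$ for Small Complexes}\label{perfsec}

\subsection{The Monoid of $R_\Delta$}
Set $t=\prod_iy_{i,0}$ and $z_{i,s}=y_{i,s}/y_{i,0}$ for $1\le s<a_i$. Then $\sigma(q_u)=t\prod_{u_i\ne0}z_{i,u_i}$. Thus $R_\Delta=\K[M]$ for a monoid $M$ which generates the group $\Z^d$. We write $(w,k)$ for the exponent of $z^wt^k$, and put $w_i=\sum_sw_{i,s}$. The normalization of $R_\Delta$ is $\K[\overline M]$, where $\overline M=\Z^d\cap\R_{\ge0}M$. A \emph{wall} is a codimension one face of this cone.

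Let $F_1,\dotsc,F_m$ be the facets of $\Delta$, and let $U_i=\{j\mid i\in F_j\}$. For a vector $\lambda$ and a set $U$, write $\lambda(U)=\sum_{j\in U}\lambda_j$. A \emph{cover} of $(w,k)$ is a vector $\lambda\in\R_{\ge0}^m$ such that
$$\lambda([m])=k\qquad\text{and}\qquad\lambda(U_i)\ge w_i\quad\text{for all }i.$$
A lattice point with $w\ge0$ lies in $M$ exactly when it has an integral cover: $\lambda_j$ counts the rows placed inside $F_j$. By clearing denominators, it lies in $\overline M$ exactly when it has a cover. So normality depends only on $\Delta$. It is the integer rounding property of \cite[Theorem 2.5]{BDV}. By Hochster's theorem \cite{Hoc}, a normal affine monoid ring is Cohen--Macaulay.

Our running example is $\Pi$, whose sets $U_i$ are the six pairs in $\{1,2,3,4\}$. The exponent of $t^2z_{1,1}\dotsm z_{6,1}$ has the cover $(\frac12,\frac12,\frac12,\frac12)$. It has no integral cover, since no two facets together contain all six vertices. The same monomial shows that $R_\Delta$ is not normal whenever $\Pi$ is an induced subcomplex of $\Delta$.

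\subsection{A Rounding Argument}

\begin{lemma}\label{pairs}
Let $U$ be a finite set with weights $0<\nu_j<1$ of sum $2$. Let $\mathcal E$ be a family of subsets of weight at most $1$, such that every pair of elements lies in a member of $\mathcal E$. Then $|\mathcal E|\ge6$. If $|U|=4$, then all six pairs belong to $\mathcal E$.
\end{lemma}
\begin{proof}
The members containing a given $j$ have union $U$. If there were at most two of them, then $\nu(U)\le2-\nu_j<2$. So each $j$ lies in at least three members, and
$$|\mathcal E|\ge\sum_{E\in\mathcal E}\nu(E)\ge3\nu(U)=6.$$
If $|U|=4$, a pair and its complement both have weight at most $1$, so both have weight exactly $1$. A member containing a pair must then equal it.
\end{proof}

\begin{proposition}\label{round}
Let $(w,k)\in\overline M$ and $W=\{i\mid w_i>0\}$. Suppose either that $|W|\le5$, or that $m\le4$ and $\Delta$ has no induced $\Pi$. Then $(w,k)\in M$.
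\end{proposition}
\begin{proof}
Minimize $\lambda([m])$ subject to $\lambda\ge0$ and $\lambda(U_i)\ge w_i$ for $i\in W$. A basic optimal solution has at most $\min(m,|W|)$ nonzero coordinates, and its sum is at most $k$. By increasing one coordinate we get a cover $\lambda$ with at most five nonzero coordinates.

Let $\nu=\lambda-\lfloor\lambda\rfloor$, let $U$ be its support, and let $h=\nu(U)$, an integer. It suffices to find an $h$-element set $Y\subset U$ with
\begin{equation}\label{Y}
|Y\cap U_i|\ge\lfloor\nu(U_i)\rfloor\qquad(i\in W),
\end{equation}
for then $\lfloor\lambda\rfloor+1_Y$ is an integral cover.

The case $h=0$ is trivial. If $h=1$, any $Y$ works, since $\nu(U_i)\ge1$ forces $U\subset U_i$. If $h=|U|-1$, any $Y$ works, since $\nu(U_i)<|U\cap U_i|$ unless both sides are zero. Two cases remain. Suppose in each that no $Y$ works.

In the first case, $h=2$ and $|U|\in\{4,5\}$. A pair $Y$ can violate \eqref{Y} at $i$ only if $Y\cap U_i=\emptyset$ and $\nu(U_i)\ge1$. So Lemma~\ref{pairs} applies to the sets $U\smallsetminus U_i$, $i\in W$, of weight at most $1$.

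In the second case, $h=3$ and $|U|=5$. The weights $\nu'_j=1-\nu_j$ on $U$ have sum $2$. Failure of \eqref{Y} at $i$ means
$$|(U\smallsetminus Y)\cap U_i|>\lceil\nu'(U\cap U_i)\rceil.$$
This forces $U\smallsetminus Y\subset U_i$ and $\nu'(U\cap U_i)\le1$. So Lemma~\ref{pairs} applies to the sets $U\cap U_i$, $i\in W$, of $\nu'$-weight at most $1$.

In both cases $|W|\ge6$. If $m\le4$, we are in the first case with $|U|=m=4$, and each of the six pairs is some $U_i$. The corresponding six vertices induce $\Pi$. Either way we contradict the hypothesis.
\end{proof}

\subsection{The Case of at Most Five Facets}
To deduce normality from perfection we use Serre's condition $(R_1)$, as Hibi and Katth\"an do for edge rings \cite{HK}.

\begin{proposition}\label{Rone}
If $m\le5$, then $R_\Delta$ is regular in codimension one.
\end{proposition}
\begin{proof}
The annihilator of $\K[\overline M]/\K[M]$ is a nonzero monomial ideal. Any height one prime containing it is therefore spanned by the monomials outside some wall $\Phi$. To exclude this, it suffices to show that for every $e\in\overline M$ there is a $g\in M\cap\Phi$ with $e+g\in M$.

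By linear programming duality, the cone of $M$ is defined by the inequalities $w_{i,s}\ge0$ and $k\ge\sum c_iw_i$. Here $c$ runs over the vertices of the polytope
$$\{c\in\R^n_{\ge0}\mid c(F_j)\le1\text{ for }j=1,\dotsc,m\}.$$
If $\Phi$ is given by $w_{i,s}=0$, take $g=(0,N)$ with $N$ large.

Otherwise $\Phi$ is given by a vertex $c$, whose support $W$ has at most $m\le5$ elements. For a point $e=(w,k)$, let $e_W$ be obtained by setting $w_{i,s}=0$ for $i\notin W$. Since $\Phi$ lies in none of the hyperplanes $w_{i,s}=0$, there is an $e'=(w',k')\in M\cap\Phi$ with all $w'_i>0$. Let $\mu'$ be an integral cover of $e'$, so that $\mu'(U_i)\ge1$ for every $i$. Note that $e'_W\in M\cap\Phi$. By Proposition~\ref{round}, $e_W$ has an integral cover $\mu$. For large $N$, the vector $\mu+N\mu'$ covers $e+Ne'_W$, so we may take $g=Ne'_W$.
\end{proof}

\begin{lemma}\label{union}
If $\Delta$ is the disjoint union of $\Delta_1$ and $\Delta_2$, then
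$$R_\Delta/\langle t\rangle\cong R_{\Delta_1}/\langle t\rangle\otimes_\K R_{\Delta_2}/\langle t\rangle.$$
\end{lemma}
\begin{proof}
For $w\ge0$ let $\chi(w)$ be the least $k$ with $(w,k)\in M$. The monomials $z^wt^{\chi(w)}$ form a basis of $R_\Delta/\langle t\rangle$. Since $\chi$ is additive over the two parts, the natural map from right to left is a bijection on bases.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{perfmain}, parts (1) and (2)]
Let $m\le5$. If $R_\Delta$ is Cohen--Macaulay, it is normal by Proposition~\ref{Rone} and Serre's criterion. The converse is Hochster's theorem. For $m\le4$, Proposition~\ref{round} and the running example show that $R_\Delta$ is normal exactly when there is no induced $\Pi$.

Finally, let $\Delta$ consist of two disjoint $3$-cycles, so $m=6$. The ring of one $3$-cycle is Cohen--Macaulay, hence so is $R_\Delta$ by Lemma~\ref{union}. It is not normal, since it contains the square of $t^3z_{1,1}\dotsm z_{6,1}$ but not this monomial itself.
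\end{proof}

\subsection{Five Vertices and Six Vertices}

\begin{proof}[Proof of Theorem~\ref{short}]
If $n\le5$, then $R_\Delta$ is normal by Proposition~\ref{round}, and so it is Cohen--Macaulay.

Let $\Delta_0$ be the triangulation of the real projective plane with facets
$$123,\ 134,\ 145,\ 156,\ 126,\ 235,\ 346,\ 245,\ 356,\ 246.$$
No two of these are disjoint. Given a facet $F$, let $G_1,G_2,G_3$ be the other facets through its three edges. Their vertices outside $F$ are distinct, because the link of each vertex is a $5$-cycle. Hence
\begin{equation}\label{rp}
1_{[6]}+1_F=1_{G_1}+1_{G_2}+1_{G_3}.
\end{equation}

For $n\ge6$, choose a map $\pi\colon[n]\to[6]$ which is the identity on $[6]$. Let $\Delta$ consist of the sets which $\pi$ maps injectively onto faces of $\Delta_0$. A lattice point $(w,k)$ with $w\ge0$ lies in $M$ exactly when the vector $(\sum_{\pi(i)=j}w_i)_{j\in[6]}$ is at most a sum of $k$ indicator vectors of facets of $\Delta_0$.

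Therefore $\xi=t^2z_{1,1}\dotsm z_{6,1}$ is not in $R_\Delta$, while \eqref{rp} gives $\xi\m\subset R_\Delta$ for the homogeneous maximal ideal $\m$. So $t\xi$ is a nonzero element of $R_\Delta/\langle t\rangle$ annihilated by $\m$. Since $t$ is a nonzerodivisor, $R_\Delta$ has depth one.
\end{proof}

Both halves of this proof have relatives in the study of powers of squarefree monomial ideals $I$. Identity \eqref{rp} underlies the known example with $(I^3:I)\ne I^2$ \cite{MMV}, and no such example exists in five variables \cite{BNT}.

\section{The Perfection of $P_\Delta$ for Larger Complexes}\label{beyondsec}

\subsection{Enlarging the Format}

\begin{proposition}\label{monotone}
If $P_\Delta$ is perfect, then it remains perfect when one of the $a_i$ is increased by one.
\end{proposition}
\begin{proof}
Say $i=1$. Let $R,R'$ be the old and new rings, with homogeneous maximal ideals $\m,\m'$ and dimensions $d,d+1$. Grade $R$ by the exponent of $z_{1,1}$, and let $E=R[\alpha,\beta]$ with $\deg\alpha=\deg\beta=-1$. Substituting $z_{1,1}\alpha$ and $z_{1,1}\beta$ for $z_{1,1}$ and $z_{1,a_1}$ identifies $R'$ with $E_0$.

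Let $\m_0\subset R$ be generated by the $q_u$ of degree zero. Put $\fa=\m E$ and $\fb=\m_0E+\langle\alpha,\beta\rangle$. Then $\m'E$ and $\fa\cap\fb$ have the same radical, so the Mayer--Vietoris sequence gives an exact sequence
$$H^j_\fa(E)_0\oplus H^j_\fb(E)_0\longrightarrow H^j_{\m'}(R')\longrightarrow H^{j+1}_{\fa+\fb}(E)_0.$$
Let $j\le d$. The last term vanishes, because $E$ is Cohen--Macaulay of dimension $d+2$. The module
$$H^j_\fb(E)=H^{j-2}_{\m_0}(R)\otimes H^2_{\langle\alpha,\beta\rangle}(\K[\alpha,\beta])$$
lies in degrees at least $2$. The module $H^j_\fa(E)=H^j_\m(R)[\alpha,\beta]$ is zero for $j<d$.

It remains to see that $H^d_\m(R)$ lies in negative degrees. By \cite[Theorem 6.2.5]{BH}, it is the quotient of $\K[\Z^d]$ by the sum of the subspaces $\K[M+\Z(M\cap\Phi)]$ over all walls $\Phi$. For the wall $w_{1,1}=0$ this subspace contains every monomial of nonnegative degree, since $R$ contains $t$ and all $tz_{i,s}$. Thus $H^j_{\m'}(R')=0$ for all $j\le d$.
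\end{proof}

\subsection{An Example in Which the Format Matters}
We need two facts about a nonzero proper homogeneous ideal $\fq$ in a standard graded Cohen--Macaulay domain $C$. By Trung and Ikeda \cite{TI}, the Rees algebra of $\fq$ is Cohen--Macaulay if and only if $\gr_\fq C$ is Cohen--Macaulay and its top local cohomology lies in negative $\fq$-adic degrees. By Lipman \cite{Lip}, the condition on degrees may be dropped when $C$ is a polynomial ring. Here local cohomology is taken at the homogeneous maximal ideal.

\begin{proposition}\label{threshold}
Let $\Gamma$ be the disjoint union of the vertex $1$ and $r\ge1$ cycles of length three. Let $\Delta$ be the graph obtained by joining a new vertex $n$ to all vertices of $\Gamma$. Suppose $a_i=2$ for $i>1$. Then $P_\Delta$ is perfect if and only if $a_1\ge r$.
\end{proposition}
\begin{proof}
Let $C=R_\Gamma$, which is Cohen--Macaulay by Lemma~\ref{union}. Let $s_1,\dotsc,s_N$ be its generators of the form $tz_{i,j}$, and let $\fq=\langle t,s_1,\dotsc,s_N\rangle$. Then $R_\Delta=C[\fq z_{n,1}]$ is the Rees algebra of $\fq$.

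Give $z^wt^k$ the weight $\delta=2k-\sum w_i$, which is nonnegative on $C$. For a Cohen--Macaulay multigraded ring, let $\epsilon$ be the largest weight occurring in its top local cohomology. Then $\epsilon$ is additive on tensor products, and it increases by $2$ on reducing modulo $t$. The ring of a $3$-cycle is normal, so its canonical module is spanned by the interior lattice points of its cone \cite[Theorem 6.3.5]{BH}. The least weight of such a point is $1$, attained at $w=(1,1,1)$, $k=2$. So this ring has $\epsilon=-1$. Modulo $t$, the vertex $1$ contributes a polynomial ring in $a_1-1$ variables of weight $1$. Lemma~\ref{union} now gives
$$\epsilon(C)=r-(a_1-1)-2=r-a_1-1.$$

The remaining generators of $C$ are the monomials $s_is_j/t$ belonging to the edges of $\Gamma$. Thus $C$ is the extended Rees algebra of the ideal of these $s_is_j$ in $\K[s]$, and $C/\langle t\rangle$ is its associated graded ring. By Lipman's theorem its Rees algebra $D=\K[s][s_is_j/t]$ is Cohen--Macaulay.

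Every monomial of $C$ either lies in $t\K[t,s]$ and has $k<\delta$, or lies in $D$ and has $\delta\le k$. Its $\fq$-adic order is $\min(k,\delta)$, since these expressions attain that order and each generator of $\fq$ has $k,\delta\ge1$. We obtain an exact sequence
$$0\longrightarrow t\K[t,s]\longrightarrow\gr_\fq C\longrightarrow D\longrightarrow0.$$
The outer terms are Cohen--Macaulay of dimension $N+1$. Hence so is the middle term, and the top local cohomology modules form a short exact sequence. On the first of them, both the $\fq$-adic degree and $\delta$ are negative. On the last, the two gradings coincide. By the theorem of Trung and Ikeda, $R_\Delta$ is therefore Cohen--Macaulay exactly when $\epsilon(\gr_\fq C)<0$.

Finally, $C$ and $\gr_\fq C$ are Cohen--Macaulay with the same $(w,k)$-graded Hilbert series. This series determines that of the canonical module, so $\epsilon(\gr_\fq C)=\epsilon(C)=r-a_1-1$.
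\end{proof}

\subsection{Every Toric Singularity Occurs}

\begin{proposition}\label{murphy}
Let $L\subset\N^r$ be a finitely generated monoid. In the binary format, there are a complex $\Delta$ and a monomial $f$ such that $R_\Delta[f^{-1}]$ is a Laurent polynomial ring over $\K[L]$.
\end{proposition}
\begin{proof}
If $L=0$, invert all the generators of any $R_\Delta$. Otherwise let $g_1,\dotsc,g_p$ be nonzero generators of $L$, and fix a basis of the lattice of integer relations among them. Choose integers $\beta_j\ge1$ with $|\rho_j|\le\beta_j$ for every $\rho$ in this basis.

Take $p$ blocks of vertices, the $j$th consisting of $2\beta_j$ vertices of weight $g_j$. Write $g(i)$ for the weight of vertex $i$. Let the facets of $\Delta$ be the sets of total weight $\gamma=\sum\beta_jg_j$. Define
$$h\colon\Z^{n+1}\longrightarrow\Z L,\qquad h(w,k)=k\gamma-\sum w_i\,g(i).$$
If $G$ lies in a facet $F$, then $h(1_G,1)$ is the weight of $F\smallsetminus G$. Hence $h(M)=L$.

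Let $\Lambda\subset\ker h$ be the group generated by the $(1_F,1)$ for facets $F$. Any set with $\beta_j$ vertices in block $j$ for all $j$ is a facet. The same holds with $\beta_j+\rho_j$ in place of $\beta_j$. So $\Lambda$ contains the difference of any two unit vectors from one block, a vector $(w,0)$ with block sums $\rho$ for each basic relation $\rho$, and a vector with $k=1$. These generate $\ker h$, so $\Lambda=\ker h$.

Let $f$ be the product of the $q_F$ over all facets. The monoid of $R_\Delta[f^{-1}]$ is $M+\Lambda=h^{-1}(L)$. Since $\Z L$ is free, this is isomorphic to $L\times\Lambda$.
\end{proof}

Together with Proposition~\ref{equal}, these three propositions complete the proof of Theorem~\ref{perfmain}.

\section{The Radicality of $I_\Delta$}\label{radsec}

\subsection{Moves Through a Spare Row}
For a face $C$, let $T^C\subset T_\Delta$ be the subring generated by the $q_u$ with $\supp u\supset C$. A monomial lies in $T^C$ exactly when its columns in $C$ have no zero entry. This depends only on its content. The next lemma is a variant of \cite[Lemma 5 and Proposition 6]{Kir}.

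\begin{lemma}\label{spare}
Let $u$ be a row with support $C$, and let $f,g\in T^C$ be monomials.
\begin{enumerate}
\item If $f\sim_Jg$, then $q_uf\sim_Iq_ug$.
\item If $f,g$ have the same content, then $q_u^Nf\sim_Iq_u^Ng$ for some $N$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (1), it suffices to treat one $J$-move, which exchanges unequal entries of rows $v,v'$ in column $i$. Then $\supp v\cup\{i\}$ and $\supp v'\cup\{i\}$ are faces containing $C\cup\{i\}$. So $u$ stays compatible with both $v$ and $v'$, however their entries in column $i$ are permuted. Exchange in column $i$ between $u$ and $v$, then between $u$ and $v'$, then between $u$ and $v$ again. These $I$-moves perform the $J$-move and restore $u$.

For (2), take one copy of $u$ for each nonzero entry of $f$ outside the columns $C$, and move that entry into its copy. Do the same for $g$. The results have equal content and equal shadow. By Lemma~\ref{shadow}, $q_u^Nf\sim_Jq_u^Ng$ for some $N$. Now apply (1).
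\end{proof}

\subsection{The Radical of $I_\Delta$}
Call a set $\cC$ of faces \emph{scattered} if no two of its members are compatible. A face then contains at most one member of $\cC$. Using a separate set of variables for each $C\in\cC$, define a ring map on $T_\Delta$ by
$$\phi_\cC(q_u)=\begin{cases}\prod_iy^{(C)}_{i,u_i}&\text{if }\supp u\supset C\text{ with }C\in\cC,\\0&\text{if there is no such }C.\end{cases}$$
Its kernel $P_\cC$ is prime, and $P_{\{\emptyset\}}=P_\Delta$. These primes are a parametrized version of the ones in \cite[Theorem 15]{Kir}.

\begin{thm}\label{radical}
For every $\Delta$,
$$\rad I_\Delta=I_\Delta+\big\langle q_up\;\big|\;u\text{ a row},\ p\in P_\Delta\cap T^{\supp u}\big\rangle=\bigcap_{\cC\text{ scattered}}P_\cC.$$
\end{thm}
\begin{proof}
Call the middle ideal $\fa$. Lemma~\ref{spare}(2) gives $I_\Delta\subset\fa\subset\rad I_\Delta$. So it suffices to prove the second equality.

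If $u,v$ are compatible, then $\phi_\cC(q_uq_v)\ne0$ exactly when $\supp u\cap\supp v$ contains a member of $\cC$. An $I$-move preserves this intersection and the content, so $I_\Delta\subset P_\cC$. If $\phi_\cC(q_u)\ne0$, then $\phi_\cC$ agrees with $\sigma$ on $T^{\supp u}$ up to renaming variables. Hence $\fa\subset P_\cC$.

Call a monomial \emph{standard of type $\cC$} if $\cC$ is scattered and the monomial has the form
$$\prod_{C\in\cC}q_{u_C}f_C,\qquad\supp u_C=C,\quad f_C\in T^C.$$
Every monomial is $\sim_I$-equivalent to a standard one. To see this, begin by marking all rows. While two marked rows are compatible, use $I$-moves to replace their supports by the intersection and the union, and unmark the union. At every stage each support contains a marked support. At the end the marked supports form a scattered set.

Next, two standard monomials of type $\cC$ with the same image under $\phi_\cC$ are congruent modulo $\fa$. Indeed, for each $C$ their factors $q_{u_C}f_C$ and $q_{u'_C}f'_C$ have equal content. The row $u_C$ is compatible with each row of $f_C$, so $I$-moves in the columns $C$ turn it into $u'_C$. After that, the two factors differ by one of the generators of $\fa$.

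Now let $p\in\bigcap P_\cC$. Modulo $\fa$, write $p=\sum p_\cC$, where $p_\cC$ is a combination of standard monomials of type $\cC$ with distinct images under $\phi_\cC$. Let $\up(\cC)$ be the set of faces containing a member of $\cC$. Its minimal elements are the members of $\cC$. The map $\phi_\cC$ kills the standard monomials of type $\cC'$ unless $\up(\cC')\subset\up(\cC)$. If some $p_\cC\ne0$, choose such a $\cC$ with $\up(\cC)$ minimal. Then $0=\phi_\cC(p)=\phi_\cC(p_\cC)\ne0$, a contradiction. So $p\in\fa$.
\end{proof}

\subsection{Recovering $J_\Delta$ from $I_\Delta$}
One zero row lets $I$-moves imitate every $J$-move. We now show that it lets them do nothing more.

\begin{proposition}\label{colon}
For every $\Delta$ we have $(I_\Delta:x_{+,\dotsc,+})=J_\Delta$.
\end{proposition}
\begin{proof}
By Lemma~\ref{spare}(1), multiplication by $q_0$ gives a map $T_\Delta/J_\Delta\to T_\Delta/I_\Delta$. It sends basis elements to basis elements. So it suffices to show that $q_0f\sim_Iq_0g$ implies $f\sim_Jg$. By Lemma~\ref{shadow} we may assume the format is binary.

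A \emph{state} is a multiset of faces together with a $\sim_J$-class of monomials. A \emph{merge} removes two compatible faces $F,G$ from the multiset, inserts $F\cap G$, and multiplies the class by $q_{F\cup G}$. Each merge shrinks the multiset. We claim that all maximal sequences of merges from a given state end in the same state. By induction on the size of the multiset, as in Newman's lemma \cite{New}, it suffices to check that any two first merges can be continued to a common state.

Merges of disjoint pairs commute. So suppose one merge uses $F,G$ and the other uses $G,H$. After the first, $F\cap G$ is compatible with $H$. After the second, $G\cap H$ is compatible with $F$. Merging once more leaves the face $F\cap G\cap H$ in both cases. The class has been multiplied by
$$q_{F\cup G}\,q_{(F\cap G)\cup H}\qquad\text{or}\qquad q_{F\cup(G\cap H)}\,q_{G\cup H}.$$
The first monomial becomes the second when the elements of $G\smallsetminus(F\cup H)$ are moved, one at a time, from its first row to its second. These are $J$-moves, since the rows stay inside the faces $F\cup G$ and $G\cup H$. This proves the claim.

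To a monomial, associate the final state reached from its multiset of rows and the class of $1$. An $I$-move does not change the union or the intersection of the two rows involved. By merging those rows first, we see that it does not change the final state. For $q_0f$, we may merge the empty row with each row of $f$ in turn. The final state is then $\{\emptyset\}$ together with the class of $f$. Hence $q_0f\sim_Iq_0g$ implies $f\sim_Jg$.
\end{proof}

\subsection{The Radicality Theorem}

\begin{proposition}\label{lintype}
We have $J_\Delta=P_\Delta$ if and only if $B_\Delta$ is of linear type.
\end{proposition}
\begin{proof}
By Lemma~\ref{shadow} we may use the binary format. Generate $B_\Delta$ by all the monomials $b_F=\prod_{i\notin F}y_i$ with $F\in\Delta$. The least common multiple of $b_F$ and $b_G$ is $b_{F\cap G}$. So the syzygies are generated by the relations $b_F=y_ib_{F\cup\{i\}}$, and
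$$\Sym B_\Delta=T_\Delta[y_1,\dotsc,y_n]\big/\big\langle q_F-y_iq_{F\cup\{i\}}\;\big|\;i\notin F,\ F\cup\{i\}\in\Delta\big\rangle.$$
The $J$-moves hold in this ring, because
$$q_{F\cup\{i\}}q_G=y_iq_{F\cup\{i\}}q_{G\cup\{i\}}=q_Fq_{G\cup\{i\}}.$$

Let $f$ be a monomial with $k$ rows and column sums $w$. Reduce $y^\alpha f$ by replacing factors $y_iq_{F\cup\{i\}}$ with $q_F$ for as long as possible. This deletes $\min(\alpha_i,w_i)$ ones from column $i$. Different choices give results related by $J$-moves, since all rows stay inside the original rows. Moreover, two monomials related by a defining relation have a common reduction.

It follows that $\Sym B_\Delta$ has a basis consisting of the $y^\alpha f$ with $\alpha_iw_i=0$ for all $i$, where $f$ is taken up to $\sim_J$. The image of such an element in the Rees algebra is the monomial of Rees degree $k$ with exponents $k+\alpha_i-w_i$. This image determines $(\alpha,w,k)$, and conversely. So the map to the Rees algebra is injective exactly when monomials of equal content are always $\sim_J$-equivalent.
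\end{proof}

\begin{proof}[Proof of Theorem~\ref{radmain}]
By Proposition~\ref{equal}, $Q_\Delta=P_\Delta$ in $T_\Delta$. So (2) and (3) are equivalent by Proposition~\ref{lintype}.

If $I_\Delta$ is radical, then $q_0P_\Delta\subset I_\Delta$ by Theorem~\ref{radical}. Proposition~\ref{colon} then gives $P_\Delta\subset J_\Delta$, which is (2). Conversely, suppose $J_\Delta=P_\Delta$. By Lemma~\ref{spare}(1), each generator $q_up$ in Theorem~\ref{radical} lies in $I_\Delta$. So $I_\Delta$ is radical.
\end{proof}

\subsection{Graphs and Complexes with Four Facets}
In two cases we make the criterion explicit. For the corresponding results on Rees algebras, see \cite{Vil,FM} for graphs and \cite{FL} for ideals with at most five generators. We give a direct argument.

\begin{corollary}
If $\Delta$ is a graph, then $I_\Delta$ is radical if and only if each component is a tree or has exactly one cycle, of odd length. If $\Delta$ has at most four facets, then $I_\Delta$ is radical if and only if no induced subcomplex is a $4$-cycle.
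\end{corollary}
\begin{proof}
We test whether $J_\Delta=P_\Delta$ in the binary format. The condition on graphs is the familiar one for the indicator vectors of the edges to be linearly independent over $\mathbb Q$. A dependence gives two distinct products of edge variables with equal content, and no $J$-move changes either. So the condition is necessary. The same argument applies to an induced $4$-cycle in any complex.

Conversely, suppose $J_\Delta\ne P_\Delta$. Choose $f\not\sim_Jg$ of equal content and least degree. No row $F$ of $f$ is compatible with a row $G$ of $g$. Otherwise $J$-moves would enlarge both rows to $F\cup G$, which we could cancel. This remains true after $J$-moves on $f$.

A row with at most one element lies inside a row of the other monomial. So if $\Delta$ is a graph, all rows are edges, and the edge vectors are dependent.

Now suppose $m\le4$, and assign to each row a facet containing it. No facet is used by both $f$ and $g$. Each uses at least two, since a facet containing all rows of one would contain all rows of the other. So we may assume that $f$ uses $F_1,F_2$ and $g$ uses $F_3,F_4$. If each of $\{1,3\},\{1,4\},\{2,3\},\{2,4\}$ is some $U_i$, the corresponding vertices induce a $4$-cycle.

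Otherwise we may assume that no $U_i$ equals $\{1,3\}$. Take a row $F\subset F_1$ of $f$ and an $i\in F\smallsetminus F_4$. Since $i$ occurs in $g$, it lies in $F_3$, and hence also in $F_2$. Since $g$ has a row inside $F_4$, column $i$ has a zero. So we can move $i$ from $F$ to another row of $f$, which stays inside its assigned facet. Repeating this makes $F\subset F_4$, so that $F$ is compatible with a row of $g$. This is a contradiction.
\end{proof}

\section{An Example and Two Questions}\label{finalsec}

\subsection{A Graph for Which $P_\Delta$ Is Never Perfect}
Perfection can fail in every format even when only pairwise independence is imposed. Let $\Delta$ consist of $3$-cycles on $\{1,2,3\}$ and $\{4,5,6\}$, together with the edges $17$ and $47$. This is one of the non-normal examples in \cite{BPS}.

The monomial $\xi=t^3z_{1,1}\dotsm z_{6,1}$ is not in $R_\Delta$. On the other hand, $\xi q_u\in R_\Delta$ unless $\supp u$ is an edge of one of the cycles. For instance, the four edges $12,13,47,56$ serve whenever $\supp u\subset\{1,7\}$, and the other cases are similar. The exceptional $q_u$ satisfy $w_7=0$ and $2k=\sum w_i$, so they generate a ring of dimension at most $d-2$. Thus the nonzero element $t\xi$ of $R_\Delta/\langle t\rangle$ generates a submodule of dimension at most $d-2$. Since $R_\Delta/\langle t\rangle$ has dimension $d-1$, it is not Cohen--Macaulay, and neither is $R_\Delta$.

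\subsection{Two Questions}
We have not classified the perfect ideals $P_\Delta$ with six or more facets. By Proposition~\ref{threshold}, a general classification must involve the format. We do not know whether it must also involve the field.

\begin{question}
Can the perfection of $P_\Delta$ depend on the characteristic of $\K$?
\end{question}

Our running example $\Pi$ has an induced $4$-cycle. So for at most four facets, the answer to the next question is yes.

\begin{question}
If $I_\Delta$ is radical, must $P_\Delta$ be perfect?
\end{question}

\end{document}
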